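\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\Ball}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\;:\;}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\emphdef}[1]{\emph{\textbf{#1}}}
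\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Quantitative Weak Epsilon Nets and \texorpdfstring{\lowercase{$(p,q)$}}{(p,q)}-Theorems with Exponents of Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given finitely many ellipsoids of volume one in $\R^d$, how many ellipsoids of volume one are needed so that every convex set containing an $\eps$ fraction of the former contains one of the latter? We show that the answer is $\eps^{-\Theta(d)}$, although ellipsoids depend on quadratically many parameters. For the $(p,q)$-Theorem with no loss of volume, we show that $q$ must be quadratic in $d$, and that the piercing number is $p^{\Theta(d)}$ when $q\geq d^2+3d$. The upper bounds come from a theorem on abstract convexity: if the halfspaces have shatter function $O(n^d)$ and the Helly number is finite, then there are weak $\eps$-nets of size $\eps^{-d-o(1)}$. Here the exponent $d$ is best possible.
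\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a quantitative Helly-type theorem, a common point of convex sets is replaced by a common subset of large volume. The first such theorem, due to B\'ar\'any, Katchalski and Pach \cite{BKP82}, loses volume between its hypothesis and its conclusion, and some loss is unavoidable. The loss disappears if volume is witnessed by an inscribed ellipsoid, see \cite{DFN21, SXS21}. The price is that the role of the dimension is taken over by $d(d+3)/2$, the number of parameters of an ellipsoid in $\R^d$. Sarkar, Xue and Sober\'on \cite{SXS21} and Jung and Nasz\'odi \cite{JN22} carried the main piercing theorems of convexity over to this lossless setting. In this paper, we determine where the quadratic price has to be paid, and where it does not.

The \emphdef{Weak Epsilon Net Theorem} of Alon, B\'ar\'any, F\"uredi and Kleitman \cite{ABFK92} reads as follows.
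\emph{For every finitely supported probability measure on $\R^d$, the convex sets of measure at least $\eps$ can be pierced by a number of points that depends on $d$ and $\eps$ only.}
The growth of this number is a central open problem, see \cite{AKMM02}. The exponent of $1/\eps$ is at most $d$ by \cite{CEG95, MW04}, and slightly smaller by work of Rubin \cite{Rub21}. It is at least $\sqrt{d/2}-O(1)$ by a recent result of Bhore, Browne and Zheng \cite{BBZ26}.

\begin{definition}[Quantitative weak $\eps$-net]
Let $\mu$ be a probability measure on a finite family of ellipsoids of volume one in $\R^d$. A family $\NN$ of ellipsoids of volume one is a \emph{quantitative weak $\eps$-net} for $\mu$, if every convex set $K$ with $\mu(\{E\st E\subseteq K\})\geq\eps$ contains a member of $\NN$. Let $f_d(\eps)$ be the least integer such that every $\mu$ has such a net of size at most $f_d(\eps)$.
\end{definition}

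The selection lemma of \cite{JN22} gives $f_d(\eps)=O_d(\eps^{-d^2(d+3)^2/4})$, and the classical bounds, applied in the parameter space of ellipsoids, give an exponent close to $d^2/2$. Our first result determines the exponent up to a factor of about four.

\begin{theorem}[Quantitative weak $\eps$-nets]\label{thm:net}
For every $d\geq4$ and $\gamma>0$, there are constants $c=c(d)>0$ and $C=C(d,\gamma)$ such that for all $\eps\in(0,1]$,
\[
c\,\eps^{-\lfloor d/2\rfloor/2}\;\leq\; f_d(\eps)\;\leq\; C\,\eps^{-d-\gamma}.
\]
The upper bound holds for every $d\geq1$.
\end{theorem}

Weak nets are the last step in the proof of the \emphdef{$(p,q)$-Theorem} of Alon and Kleitman \cite{AK92}:
\emph{if $p\geq q\geq d+1$, and any $p$ members of a finite family of nonempty convex sets in $\R^d$ include $q$ with a common point, then the family can be pierced by a number of points that depends on $p$, $q$ and $d$ only.}

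\begin{definition}[Quantitative Hadwiger--Debrunner number]
Let $p\geq q\geq1$. Consider the finite families $\C$ of convex bodies in $\R^d$ in which every member contains an ellipsoid of volume one, and any $p$ members include $q$ that contain a common ellipsoid of volume one. Let $H(p,q,d)$ be the least $N\leq\infty$ such that for every such $\C$, there are at most $N$ ellipsoids of volume one with each member of $\C$ containing one of them.
\end{definition}

It is known that $H(p,q,d)$ is finite for $q\geq d(d+3)/2$, see \cite{SXS21, JN22}. Our second result describes its size.

\begin{theorem}[Quantitative $(p,q)$-Theorem]\label{thm:pq}
Let $d\geq4$, $p\geq q\geq1$ and $\gamma>0$, and set $D=\frac{d(d+3)}{2}-1$.
\begin{enumerate}[(a)]
\item If $q\leq\lfloor d^2/4\rfloor$, then $H(p,q,d)=\infty$.
\item If $q>D$, then, with constants $c=c(d)>0$ and $C=C(d,q,\gamma)$,
\[
c\,(p/q)^{\lfloor d/2\rfloor/2}\;\leq\; H(p,q,d)\;\leq\; C\,p^{\,d\frac{q-1}{q-D}+\gamma}.
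\]
\end{enumerate}
In particular, for fixed $q\geq d^2+3d$, the exponent of $p$ lies between $(d-1)/4$ and $2d$.
\end{theorem}

The upper bounds are instances of a general theorem, which is our third result.

\begin{definition}
A family $\HH$ of subsets of a set $X$ has \emph{growth $(a,d)$}, if for every finite nonempty $A\subseteq X$, there are at most $a|A|^d$ distinct sets $H\cap A$ with $H\in\HH$. Intersections of subfamilies of $\HH$ are called \emph{convex}. The \emph{Helly number} is at most $h$, if a finite family of convex sets has a common point whenever any $h$ or fewer of its members do. A \emph{weak $\eps$-net} for a probability measure on $X$ is a subset of $X$ that meets every convex set of measure at least $\eps$.
\end{definition}

\begin{theorem}[Abstract weak $\eps$-nets]\label{thm:abstract}
Let $d\geq1$ and $\gamma>0$.
\begin{enumerate}[(a)]
\item If $\HH$ has growth $(a,d)$ and Helly number at most $h$, then for all $\eps\in(0,1]$, every finitely supported probability measure has a weak $\eps$-net of size at most $C\eps^{-d-\gamma}$, where $C=C(a,d,h,\gamma)$.
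\item If $d$ is an integer, then there is a family $\HH$ with growth $(2^{d+1},d)$ and Helly number at most $d+2$ such that for every $\eps\in(0,1/8]$, some finitely supported probability measure has no weak $\eps$-net of size less than $8^{-d-1}\eps^{-d}$.
\end{enumerate}
\end{theorem}

\begin{remark}[The Helly number]
In this setting, Moran and Yehudayoff \cite{MY20} proved a bound that is quasi-polynomial in $1/\eps$. Polynomial bounds for separable convexity spaces were given recently by Keller and Smorodinsky \cite{KS26}, and by Cho, Holmsen, Jung and Liu \cite{CHJL26}. The exponent in the latter paper is $O(vh\log h)$, where $v$ is the VC-dimension of the halfspaces. By the Sauer--Shelah lemma, Theorem~\ref{thm:abstract} applies with $d=v$. Its essential feature is that the Helly number is absent from the exponent, since in quantitative problems the Helly number is much larger than $d$.
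\end{remark}

The method also handles arbitrary convex bodies, at an arbitrarily small loss of volume. Rolnick and Sober\'on \cite{RS17} obtained such nets with an exponent that depends on the loss, and Dillon \cite{Dil25} obtained the exponent $d+1$ with a loss factor that depends on $d$.

\begin{proposition}[Weak $\eps$-nets for volume]\label{prp:volume}
For every $d\geq1$ and $\gamma,\delta\in(0,1)$, there is a constant $C$ with the following property. For every probability measure $\mu$ on a finite family of convex bodies of volume at least one in $\R^d$ and every $\eps\in(0,1]$, there are at most $C\eps^{-d-\gamma}$ convex bodies of volume at least $1-\delta$ such that every convex set $K$ with $\mu(\{E\st E\subseteq K\})\geq\eps$ contains one of them.
\end{proposition}

Finally, the lossless \emphdef{Quantitative Fractional Helly Theorem} (QFH) of \cite{SXS21, JN22} says that \emph{if a positive fraction of the subfamilies of size $d(d+3)/2$ of a family of convex bodies have a common ellipsoid of volume one, then a positive fraction of the bodies do.} If a loss is allowed, subfamilies of size $d+1$ suffice, as shown by Frankl, Jung and Tomon \cite{FJT24}. Without loss, the size $d(d+3)/2$ is asymptotically optimal.

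\begin{proposition}[QFH needs large subfamilies]\label{prp:QFH}
Let $d\geq2$ and $k=d(d-1)/2$. For every $n$, there is a family of $kn$ convex bodies in $\R^d$ such that at least $n^k$ subfamilies of size $k$ have a common ellipsoid of volume one, but no subfamily of size $k+1$ does.
\end{proposition}

Section~\ref{sec:prelim} collects the known facts that we use. The upper bounds on weak nets are proved in Section~\ref{sec:upper}. As in \cite{CEG95, MW04, MY20}, we either pierce a convex set at once, or pass to a region where its density is higher. Packings of halfspaces were already used for this in \cite{MY20}. The new point is to take as regions the links of a chaining decomposition in the sense of Dudley \cite{Dud78}, at all scales together.

Section~\ref{sec:roadmap} prepares the lower bounds. The lower bound in Theorem~\ref{thm:net} uses the quadratic lift of a grid and the counting argument of \cite{BBZ26}. That construction needs quadratically many coordinates, and we show that they can be stored in the shape of an ellipsoid that is close to a ball. The lower bounds on weak nets follow in Section~\ref{sec:lower}, Theorem~\ref{thm:pq} in Section~\ref{sec:pq}, and Proposition~\ref{prp:QFH} in Section~\ref{sec:QFH}.

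\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and denote by $\Ball$ the Euclidean ball of volume one centered at the origin of $\R^d$. If $\mu(S)>0$, then $\mu_S$ is the conditional measure $\mu(\,\cdot\cap S)/\mu(S)$.

The first lemma goes back to Dudley \cite{Dud78}. We include its short proof.

\begin{lemma}[Packing]\label{lem:packing}
Let $\HH$ have growth $(a,d)$, and let $d'>d$. There is a $b=b(a,d,d')\geq1$ such that for every finitely supported probability measure $\mu$ and every $\eta\in(0,1]$, some subfamily $\HH'\subseteq\HH$ of size at most $b\eta^{-d'}$ has the following property. For each $H\in\HH$, there is an $H'\in\HH'$ with $\mu(H\triangle H')\leq\eta$.
\end{lemma}

\begin{proof}
Suppose that $M\geq2$ members of $\HH$ have pairwise symmetric differences of measure more than $\eta$. Take $n=\lceil2\eta^{-1}\ln M\rceil$ independent points from $\mu$. Two given members have the same trace on the sample with probability at most $(1-\eta)^n\leq M^{-2}$. Hence, all $M$ traces are distinct for some sample, and $M\leq an^d\leq a(4\eta^{-1}\ln M)^d$. Since $(\ln M)^d=O(M^{1-d/d'})$, we get $M\leq b\eta^{-d'}$. Let $\HH'$ be a maximal subfamily with pairwise distances more than $\eta$.
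\end{proof}

\begin{lemma}[Containment in halfspaces]\label{lem:growth}
Let $X$ be a family of ellipsoids in $\R^d$, or a family of polytopes in $\R^d$ with at most $M$ vertices each. Then the sets $\{E\in X\st E\subseteq G\}$, where $G$ runs over the closed halfspaces of $\R^d$, form a family with growth $(a,d)$, where $a$ depends only on $d$ and $M$.
\end{lemma}

\begin{proof}
The set $z+A\Ball$ lies in $\{x\st\ip{w}{x}\leq\beta\}$ if and only if
\[
\beta-\ip{w}{z}\geq0\quad\text{and}\quad(\beta-\ip{w}{z})^2-\rho^2|A^Tw|^2\geq0,
\]
where $\rho$ is the radius of $\Ball$. For a polytope, containment is given by at most $M$ linear inequalities. We may assume that some coordinate of $w$ is $\pm1$, which places $(w,\beta)$ in one of $2d$ affine spaces of dimension $d$. In each, the trace on $n$ members of $X$ is determined by the signs of $O(n)$ polynomials of degree at most two. These have $O(n^d)$ sign patterns, see \cite[Theorem~6.2.1]{Mat02}.
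\end{proof}

\begin{lemma}[Helly's theorem for ellipsoids, see \cite{SXS21}]\label{lem:helly}
If any $d(d+3)/2+1$ or fewer members of a finite family of convex sets in $\R^d$ contain a common ellipsoid of volume one, then all members do.
\end{lemma}

This is Helly's theorem in the space of pairs $(z,A)$ with $A$ symmetric. Indeed, for a convex set $K$, the pairs with $A$ positive definite, $\det A\geq1$ and $z+A\Ball\subseteq K$ form a convex set.

\begin{lemma}[Lowest ellipsoid, {\cite[Lemmas~2.5 and 3.1]{DFN21}}]\label{lem:lowest}
If a convex body in $\R^d$ contains an ellipsoid of volume one, then among these ellipsoids there is a unique one, the \emph{lowest ellipsoid}, on which the maximum of the last coordinate is smallest. If the body is the intersection of finitely many convex bodies, then some $d(d+3)/2-1$ or fewer of them have an intersection with the same lowest ellipsoid.
\end{lemma}

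The next two facts are needed only for Proposition~\ref{prp:volume}.

\begin{lemma}\label{lem:volume}
For every $d\geq1$ and $\eta\in(0,1)$, there are integers $M$ and $h$ such that the following hold.
\begin{enumerate}[(a)]
\item \emph{(\cite{Mac51})} A convex body of volume $v$ in $\R^d$ contains a polytope with at most $M$ vertices and of volume at least $(1-\eta)v$.
\item \emph{(\cite{DLRS17})} If any $h$ or fewer members of a finite family of convex sets in $\R^d$ have an intersection of volume at least $v$, then the whole family has an intersection of volume at least $(1-\eta)v$.
\end{enumerate}
\end{lemma}

\section{Proof of the upper bounds -- Weak nets by chaining}\label{sec:upper}

The main step involves no Helly property. It produces a short list of measures, and each of them will contribute one element to the net.

\begin{lemma}[Nets of measures]\label{lem:main}
Let $\HH$ be a family with growth $(a,d)$ on a finite set $P$, and let $\gamma>0$ and $\theta\in(0,1)$. There is a $C=C(a,d,\gamma,\theta)$ such that for every probability measure $\mu$ on $P$ and every $\eps\in(0,1]$, there is a set $\MM$ of at most $C\eps^{-d-\gamma}$ probability measures on $P$ with the following property.

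For every $S\subseteq P$ with $\mu(S)\geq\eps$, some $\lambda\in\MM$ \emph{serves} $S$, that is,
\[
\lambda(H)\geq1-\theta\quad\text{for all }H\in\HH\text{ with }H\supseteq S.
\]
\end{lemma}

\begin{proof}
Put $d'=d+\gamma/2$ and $s=d+\gamma$, and take $b$ from Lemma~\ref{lem:packing}. Fix an integer $k\geq8$ so large that
\begin{equation}\label{eq:k}
\sum_{j\geq k}j^{-2}\leq\frac{\theta}{3}
\qquad\text{and}\qquad
b\,2^{d'}\sum_{j\geq k}j^{2s}\,2^{-j\gamma/2}\leq\frac12,
\end{equation}
and set $C_0=(3/\theta+1)^{b2^{kd'}}$. We prove the lemma with $C=2C_0$, for all $\mu$ simultaneously, by induction on $\lfloor\log_2(1/\eps)\rfloor$. The argument uses the statement only for parameters in $[2\eps,1]$, so it covers the base case $\eps>1/2$ as well.

\medskip\noindent\emph{Links.}
For $j\geq k$, let $\HH_j$ be the subfamily given by Lemma~\ref{lem:packing} for $\mu$ and $\eta=2^{-j}$. For each $G\in\HH_{j+1}$, fix a $\pi_j(G)\in\HH_j$ with $\mu(G\triangle\pi_j(G))\leq2^{-j}$. The \emph{links} of level $j$ are the members of
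\[
\LL_j=\{G\triangle\pi_j(G)\st G\in\HH_{j+1}\}.
\]
There are at most $b2^{(j+1)d'}$ of them, and each has measure at most $2^{-j}$. We call a set $S\subseteq P$ of positive measure \emph{regular}, if $\mu_S(L)\leq j^{-2}$ for all $j\geq k$ and $L\in\LL_j$.

Take $J>k$ such that $2^{-J}$ is less than the smallest positive mass of a point. For $H\in\HH$, fix an $H_J\in\HH_J$ with $\mu(H\triangle H_J)=0$, and let $H_j=\pi_j(H_{j+1})$ for $j=J-1,\dots,k$. Up to a set of measure zero, $H\triangle H_k$ is covered by the links $H_{j+1}\triangle H_j$, one from each level. So, by \eqref{eq:k},
\begin{equation}\label{eq:regular}
\mu_S(H\triangle H_k)\leq\theta/3\quad\text{for every regular $S$ and every $H\in\HH$.}
\end{equation}

\medskip\noindent\emph{Regular sets.}
The \emph{type} of a regular set $S$ is the vector $(\lfloor3\mu_S(G)/\theta\rfloor)_{G\in\HH_k}$. There are at most $C_0$ types. For each type that occurs, choose one regular set $T$ of that type, and put $\mu_T$ in $\MM$.

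Let $S$ be regular, let $T$ be the chosen set of the same type, and let $S\subseteq H\in\HH$. Applying \eqref{eq:regular} to both $T$ and $S$, we obtain
\[
\mu_T(H)\geq\mu_T(H_k)-\frac{\theta}{3}\geq\mu_S(H_k)-\frac{2\theta}{3}\geq\mu_S(H)-\theta=1-\theta.
\]
Thus, $\mu_T$ serves $S$.

\medskip\noindent\emph{The other sets.}
For $j\geq k$, let $\eps_j=\eps2^j/j^2$, and note that $\eps_j\geq2\eps$. For every $j\geq k$ with $\eps_j\leq1$ and every $L\in\LL_j$ with $\mu(L)>0$, apply the induction hypothesis to $\mu_L$ and $\eps_j$, and add the resulting measures to $\MM$.

Suppose that $\mu(S)\geq\eps$ and $S$ is not regular. Then $\mu(S\cap L)>\eps/j^2$ for some $j\geq k$ and $L\in\LL_j$. Since $\mu(L)\leq2^{-j}$, it follows that $\mu_L(S)>\eps_j$. In particular $\eps_j\leq1$, and one of the measures added for $L$ serves $S$.

\medskip\noindent\emph{Counting.}
By \eqref{eq:k},
\begin{align*}
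|\MM|&\leq C_0+\sum_{j\geq k}b2^{(j+1)d'}\cdot2C_0\,\eps_j^{-s}\\
&=C_0+2C_0\,\eps^{-s}\cdot b\,2^{d'}\sum_{j\geq k}j^{2s}\,2^{-j\gamma/2}\leq2C_0\,\eps^{-s},
\end{align*}
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}(a)]
Apply Lemma~\ref{lem:main} with $\theta=1/(h+1)$ to the traces of $\HH$ on the support $P$ of the measure. For $T\subseteq P$, let $\langle T\rangle$ be the intersection of all members of $\HH$ that contain $T$.

Fix $\lambda\in\MM$. Any $h$ or fewer sets $T\subseteq P$ with $\lambda(T)\geq1-\theta$ have a common element. So there is a point $x_\lambda\in X$ that lies in $\langle T\rangle$ for all these finitely many sets $T$. We claim that the points $x_\lambda$ form a weak $\eps$-net.

Let $K$ be a convex set of measure at least $\eps$, and let $\lambda\in\MM$ serve $K\cap P$. If $K\subseteq H\in\HH$, then $\lambda(H\cap P)\geq1-\theta$, and hence $x_\lambda\in\langle H\cap P\rangle\subseteq H$. As $K$ is the intersection of these sets $H$, we have $x_\lambda\in K$.
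\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:net}]
Let $X$ be the set of all ellipsoids of volume one, and let $\HH$ be the family in Lemma~\ref{lem:growth}. Its convex sets are the sets $\{E\in X\st E\subseteq K\}$, where $K\subseteq\R^d$ is closed and convex. By Lemmas~\ref{lem:growth} and \ref{lem:helly}, Theorem~\ref{thm:abstract}(a) applies. It is enough to consider closed sets $K$, since any $K$ may be replaced by the convex hull of the ellipsoids from the support of $\mu$ that it contains.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:volume}]
Take $M$ and $h$ from Lemma~\ref{lem:volume} for $\eta=\delta/2$. Replace each body by a polytope in it with at most $M$ vertices and of volume at least $1-\eta$. This does not decrease $\mu(\{E\st E\subseteq K\})$ for any $K$. Let $P$ be the resulting family, and apply Lemma~\ref{lem:main} with $\theta=1/(h+1)$ to the set system on $P$ from Lemma~\ref{lem:growth}.

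For $\lambda\in\MM$, let $Z_\lambda$ be the intersection of the sets $\conv(\bigcup T)$ over all $T\subseteq P$ with $\lambda(T)\geq1-\theta$. Any $h$ or fewer of these sets contain a common member of $P$, so $Z_\lambda$ has volume at least $(1-\eta)^2\geq1-\delta$. If $\lambda$ serves $S=\{E\in P\st E\subseteq K\}$, then every closed halfspace that contains $\bigcup S$ contains $Z_\lambda$. Hence $Z_\lambda\subseteq\conv(\bigcup S)\subseteq K$.
\end{proof}

\section{Roadmap to the lower bounds: Ellipsoids near a ball and incidences}\label{sec:roadmap}

Containment in a convex set bounds the support function of an ellipsoid from above only. Near the ball, the condition on the volume turns some of these bounds into equations.

For a symmetric $d\times d$ matrix $B$ of trace zero and for $t>0$, the ellipsoid $E_t(B)=\exp(tB/2)\Ball$ has volume one. For a finite nonempty set $S$ of such matrices, put
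\[
K_t(S)=\conv\Big(\bigcup_{B\in S}E_t(B)\Big).
\]

\begin{lemma}[Linearization]\label{lem:linear}
Let $\BB$ be a finite set of symmetric $d\times d$ matrices of trace zero. Then the following holds for all sufficiently small $t>0$. If $\Si$ is a nonempty family of nonempty subsets of $\BB$, and the bodies $K_t(S)$, $S\in\Si$, contain a common ellipsoid of volume one, then there is a symmetric matrix $Q$ with $\tr Q\geq0$ and
\begin{equation}\label{eq:linear}
w^TQw\leq\max_{B\in S}w^TBw\quad\text{for all }S\in\Si\text{ and }w\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
There are finitely many families $\Si$. So it suffices to fix one for which a common ellipsoid exists along a sequence $t\to0$, and to find $Q$.

The bodies $K_t(S)$ are convex and symmetric about the origin, so we may translate the common ellipsoid to be centered at the origin. It is then $M_t^{1/2}\Ball$, with $M_t$ positive definite and $\det M_t=1$. Comparing support functions, we get $w^TM_tw\leq\max_{B\in S}w^T\exp(tB)w$. Thus, $Q_t=(M_t-I)/t$ satisfies
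\[
w^TQ_tw\leq\max_{B\in S}w^TBw+O(t)|w|^2\quad\text{for all }S\in\Si\text{ and }w\in\R^d.
\]
In particular, the eigenvalues of $Q_t$ are bounded from above as $t\to0$. The inequality of arithmetic and geometric means gives $\tr M_t\geq d$, that is, $\tr Q_t\geq0$. So the eigenvalues are bounded from below as well. Any accumulation point $Q$ of the matrices $Q_t$ is as required.
\end{proof}

From now on, let $m=\lfloor d/2\rfloor$ and $m'=d-m$, and write $w=(u,v)\in\R^m\times\R^{m'}$. An $m\times m'$ matrix $B$ defines the quadratic form $w\mapsto u^TBv$, whose symmetric matrix has trace zero. We define $E_t(B)$ and $K_t(S)$ for $m\times m'$ matrices through this correspondence.

\begin{cor}\label{cor:block}
Let $\BB$ be a finite set of $m\times m'$ matrices. Then the following holds for all sufficiently small $t>0$. If $\Si$ is a nonempty family of nonempty subsets of $\BB$, and the bodies $K_t(S)$, $S\in\Si$, contain a common ellipsoid of volume one, then there is an $m\times m'$ matrix $Q$ with
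\begin{equation}\label{eq:block}
u^TQv\leq\max_{B\in S}u^TBv\quad\text{for all }S\in\Si,\ u\in\R^m,\ v\in\R^{m'}.
\end{equation}
\end{cor}

\begin{proof}
Take the symmetric matrix given by Lemma~\ref{lem:linear}. By \eqref{eq:linear} with $w=(u,0)$ and $w=(0,v)$, its two diagonal blocks are negative semidefinite. Its trace is nonnegative, so both blocks vanish. Its quadratic form is therefore $u^TQv$ for some $m\times m'$ matrix $Q$.
\end{proof}

The second tool is the counting argument of \cite{BBZ26}, in a form that works over any infinite field. Orthogonality refers to the form $\ip{x}{y}=\sum_i x_iy_i$.

\begin{lemma}[Avoiding subspaces]\label{lem:avoid}
Let $\F$ be an infinite field, let $P,Y\subset\F^\ell$ be finite, and let $R,\kappa>0$. Assume that $|P\cap y^\perp|\geq R$ for every $y\in Y$, and that
\[
|P\cap V|\cdot|Y\cap V^\perp|\leq\kappa R\quad\text{for every linear subspace }V\subseteq\F^\ell.
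\]
Let $\VV$ be a family of fewer than $|Y|/(2\kappa)$ linear subspaces. Then there are $y\in Y$ and $S\subseteq P\cap y^\perp$ with $|S|>R/2$ and the following property. For every $V\in\VV$ with $V\subseteq y^\perp$, there is a $u\in V^\perp$ such that $\ip{u}{x}\neq0$ for all $x\in S$.
\end{lemma}

\begin{proof}
Call a pair $(x,y)\in P\times Y$ \emph{covered}, if $x\in V\subseteq y^\perp$ for some $V\in\VV$. Fewer than $|Y|R/2$ pairs are covered, so some $y\in Y$ belongs to fewer than $R/2$ covered pairs. Let $S$ consist of those $x\in P\cap y^\perp$ for which $(x,y)$ is not covered. Then $|S|>R/2$.

Let $V\in\VV$ with $V\subseteq y^\perp$. No $x\in S$ lies in $V=(V^\perp)^\perp$, so $V^\perp\cap x^\perp$ is a proper subspace of $V^\perp$ for each $x\in S$. As $\F$ is infinite, these finitely many subspaces do not cover $V^\perp$.
\end{proof}

\section{Proof of the lower bounds -- Weak nets must be large}\label{sec:lower}

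\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:net}]
Let $s=m-2\geq0$, and let $n$ be a positive integer. Following \cite{BBZ26}, we use the higher dimensional form of the grid of Elekes \cite{Ele02}:
\[
P=\{(1,z,\xi)\st z\in[n]^s,\ \xi\in[(s+1)n^2]\},\qquad
Y=\{(\beta,\alpha,-1)\st\alpha\in[n]^s,\ \beta\in[n^2]\}.
\]
These are subsets of $\R^m$ with $|P|=(m-1)n^m$ and $|Y|=n^m$. Orthogonality means $\xi=\ip{\alpha}{z}+\beta$, so $|P\cap y^\perp|=n^s$ for every $y\in Y$.

We check that Lemma~\ref{lem:avoid} applies with $R=n^s$ and $\kappa=1$. Let $V$ be a subspace such that $P\cap V$ and $Y\cap V^\perp$ are nonempty. A vector in $P\cap V$ is determined by its $z$, and a vector in $Y\cap V^\perp$ is determined by its $\alpha$. Let $i$ be the dimension of the affine hull of the $z$ that occur. The difference of any two $\alpha$ that occur is orthogonal to the difference of any two such $z$. So these $\alpha$ lie in a flat of dimension $s-i$. An $i$-flat contains at most $n^i$ points of $[n]^s$, because it projects injectively to some $i$ coordinates. Hence
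\[
|P\cap V|\cdot|Y\cap V^\perp|\leq n^i\,n^{s-i}=n^s.
\]

For $x\in\R^m$, let $\bar x\in\R^{m'}$ be $x$, with a zero appended if $d$ is odd. Put $B_x=x\bar x^T$. These matrices are distinct for $x\in P$, since the first coordinate of $x$ is one. We identify $x$ with $B_x$, and fix a $t$ that is small enough for Corollary~\ref{cor:block} with $\BB=\{B_x\st x\in P\}$. Let $\mu$ be the uniform measure on the ellipsoids $E_t(B_x)$, $x\in P$.

Let $\NN$ be any family of fewer than $n^m/2$ ellipsoids of volume one. For $Z\in\NN$, let $\Si_Z$ be the family of all nonempty $S\subseteq P$ with $Z\subseteq K_t(S)$. If $\Si_Z$ is nonempty, let $Q_Z$ be the matrix given by Corollary~\ref{cor:block} for $\Si_Z$, and let $V_Z\subseteq\R^m$ be its column space. Apply Lemma~\ref{lem:avoid} to the subspaces $V_Z$ to obtain $y$ and $S$.

We claim that $K_t(S)$ contains no $Z\in\NN$. Otherwise, $S\in\Si_Z$, and \eqref{eq:block} gives
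\begin{equation}\label{eq:final}
u^TQ_Zv\leq\max_{x\in S}\ip{u}{x}\ip{v}{\bar x}\quad\text{for all }u\in\R^m,\ v\in\R^{m'}.
\end{equation}
For $u=y$, the right-hand side vanishes for every $v$. Hence $y^TQ_Z=0$, that is, $V_Z\subseteq y^\perp$. By the choice of $S$, there is then a $u\in V_Z^\perp$ with $\ip{u}{x}\neq0$ for all $x\in S$. For this $u$ and for $v=-\bar u$, inequality \eqref{eq:final} reads
\[
0\leq-\min_{x\in S}\ip{u}{x}^2,
\]
which is false.

The ellipsoids contained in $K_t(S)$ have total measure at least $|S|/|P|\geq1/(2mn^2)$. Thus, $f_d(\eps)\geq n^m/2$ whenever $\eps\leq1/(2mn^2)$. For $\eps\leq1/(2m)$, the choice $n=\lfloor(2m\eps)^{-1/2}\rfloor$ gives $f_d(\eps)\geq c\,\eps^{-m/2}$. For larger $\eps$, this follows from $f_d(\eps)\geq1$ after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}(b)]
Let $\F$ be the algebraic closure of the field with two elements, and let $X$ be the set of nonzero linear subspaces of $\F^{d+1}$. For a nonzero $u\in\F^{d+1}$, put $H_u=\{V\in X\st V\subseteq u^\perp\}$. Let $\HH$ consist of the sets $H_u$ and their complements.

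\medskip\noindent\emph{Growth.}
Given $V_1,\dots,V_n\in X$, let $U$ be the sum of those $V_i$ that belong to $H_u$. Then $V_i\in H_u$ if and only if $V_i\subseteq U$. Since $\dim U\leq d$, the space $U$ is the sum of at most $d$ of the $V_i$. So $\HH$ has at most $2(n+1)^d\leq2^{d+1}n^d$ traces.

\medskip\noindent\emph{Helly number.}
Take finitely many convex sets with no common point. Each has the form
\[
K_i=\{V\in X\st V\subseteq U_i,\text{ and }V\not\subseteq u^\perp\text{ for all }u\in T_i\}
\]
for a subspace $U_i$ and a set $T_i$ of nonzero vectors. The space $U=\bigcap_i U_i$ is the intersection of at most $d+1$ of the $U_i$. If $U=0$, then the corresponding sets $K_i$ have no common point. Otherwise, $U\notin K_j$ for some $j$, so $U\subseteq u^\perp$ for some $u\in T_j$. Then those sets together with $K_j$ have no common point.

\medskip\noindent\emph{The measure.}
Let $r\geq2$ be the power of two with $1/(8\eps)<r\leq1/(4\eps)$, and let $\F_r\subset\F$ be the subfield of order $r$. Let $P=Y$ contain one nonzero vector from each one-dimensional subspace of $\F_r^{d+1}$. Then $r^d\leq|P|\leq2r^d$, and $|P\cap y^\perp|\geq r^{d-1}$ for $y\in Y$. Vectors of $\F_r^{d+1}$ that are independent over $\F_r$ remain independent over $\F$. So, for a subspace $V\subseteq\F^{d+1}$ of dimension $i$,
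\[
|P\cap V|\cdot|Y\cap V^\perp|\leq2r^{i-1}\cdot2r^{d-i}=4r^{d-1}.
\]

Take the uniform measure on the lines $\F x$, $x\in P$. Given $\VV\subset X$ with $|\VV|<r^d/8$, take $y$ and $S$ from Lemma~\ref{lem:avoid} with $R=r^{d-1}$ and $\kappa=4$. Intersect $H_y$ with the sets $X\setminus H_u$, for the vectors $u$ that the lemma assigns to the members of $\VV\cap H_y$. The result is a convex set that is disjoint from $\VV$ and contains $\F x$ for all $x\in S$. Its measure is at least $1/(4r)\geq\eps$. Hence, every weak $\eps$-net has at least $r^d/8\geq8^{-d-1}\eps^{-d}$ elements.
\end{proof}

\section{Proof of Theorem~\ref{thm:pq} -- Quantitative \texorpdfstring{$(p,q)$}{(p,q)}-Theorem}\label{sec:pq}

\begin{proof}[Proof of Theorem~\ref{thm:pq}(a)]
Let $k=mm'=\lfloor d^2/4\rfloor$, and let $n>\max\{k,p\}$. For $\tau\in\R$, put
\[
u_\tau=(1,\tau,\dots,\tau^{m-1}),\qquad v_\tau=(1,\tau^m,\dots,\tau^{m(m'-1)}).
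\]
The map that sends $B$ to $g_B(\tau)=\tau^k-u_\tau^TBv_\tau$ is a bijection from the $m\times m'$ matrices to the monic polynomials of degree $k$. Let $\BB$ consist of those $B$ for which $g_B$ has $k$ distinct roots in $[n]$, and let $S_i=\{B\in\BB\st g_B(i)=0\}$. With $t$ as in Corollary~\ref{cor:block}, consider the bodies $K_t(S_i)$, $i\in[n]$.

Any $k$ of the sets $S_i$ have a common element, so any $k$ of the bodies contain a common ellipsoid of volume one. Conversely, suppose that the bodies with $i\in I$ contain such an ellipsoid. Applying \eqref{eq:block} with $(u_i,v_i)$ and with $(u_i,-v_i)$, we obtain $g_Q(i)=0$ for all $i\in I$. So $|I|\leq k$. It follows that the $n$ bodies are distinct, and that $H(p,q,d)\geq n/k$ for $q\leq k$. Since $n$ is arbitrary, $H(p,q,d)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pq}(b)]
For the lower bound, take a measure $\mu$ that requires $f_d(q/p)$ ellipsoids. Let $\C$ consist of the bodies $\conv(\bigcup S)$, where $S$ is a subset of the support with $\mu(S)\geq q/p$. The measures of any $p$ such sets $S$ add up to at least $q$, so some ellipsoid belongs to $q$ of them. If each member of $\C$ contains a member of $\NN$, then $\NN$ is a quantitative weak $(q/p)$-net. Thus $H(p,q,d)\geq f_d(q/p)$, and Theorem~\ref{thm:net} applies.

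For the upper bound, we follow \cite{AK92}, with a Tur\'an-type count as in \cite{KST18}. Let $\C$ be a family as in the definition of $H(p,q,d)$. Call a tuple of its members \emph{good}, if they contain a common ellipsoid of volume one. Let $P$ be the finite set of the lowest ellipsoids of intersections of good tuples. Take any probability measure $\nu$ on $\C$, and put
\[
\beta=\max_{E\in P}\nu(\{K\in\C\st E\subseteq K\}).
\]
Let $\alpha$ be the probability that $q$ independent samples from $\nu$ form a good tuple. By Lemma~\ref{lem:lowest}, a good $q$-tuple has $D$ entries such that the lowest ellipsoid of their intersection lies in the other $q-D$ entries. Hence
\begin{equation}\label{eq:alphaupper}
\alpha\leq\binom{q}{D}\beta^{\,q-D}\leq2^q\beta^{\,q-D}.
\end{equation}

Let $p'=(p-1)(q-1)+1\leq pq$. A sequence of $p'$ members of $\C$ has either $p$ distinct terms or $q$ equal terms, and so it contains a good $q$-tuple. Therefore, a sequence of length $2p'$ has more than $p'$ good $q$-element sets of indices. Indeed, otherwise we could delete an index from each of them and keep at least $p'$ terms. For a random sequence, this yields
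\begin{equation}\label{eq:alphalower}
\alpha\geq p'\binom{2p'}{q}^{-1}\geq2^{-q}(pq)^{1-q}.
\end{equation}

By \eqref{eq:alphaupper} and \eqref{eq:alphalower}, every $\nu$ satisfies $\beta\geq\eps$, where $\eps=\left(4^{-q}(pq)^{1-q}\right)^{1/(q-D)}$. By the minimax theorem, there is a probability measure $\mu$ on $P$ with $\mu(\{E\st E\subseteq K\})\geq\eps$ for every $K\in\C$. So $H(p,q,d)\leq f_d(\eps)$, and the upper bound in Theorem~\ref{thm:net}, with $\gamma/q$ in place of $\gamma$, completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prp:QFH} -- QFH needs large subfamilies}\label{sec:QFH}

Let $\BB$ consist of the symmetric $d\times d$ matrices with zero diagonal and all other entries in $[n]$. For $1\leq i<j\leq d$ and $a\in[n]$, let $S_{ij,a}=\{B\in\BB\st B_{ij}=a\}$. With $t$ as in Lemma~\ref{lem:linear}, consider the family of the $kn$ bodies $K_t(S_{ij,a})$. Each of the $n^k$ matrices $B\in\BB$ selects a different subfamily of size $k$, and its members all contain $E_t(B)$.

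Suppose that $K_t(S_{ij,a})$ and $K_t(S_{ij,a'})$ contain a common ellipsoid of volume one, and take $Q$ from Lemma~\ref{lem:linear}. By \eqref{eq:linear} for the standard basis vectors $e_1,\dots,e_d$, the diagonal entries of $Q$ are at most zero. As $\tr Q\geq0$, they vanish. Now \eqref{eq:linear} with $w=e_i\pm e_j$ gives $Q_{ij}=a$ and $Q_{ij}=a'$, so $a=a'$. Thus, an ellipsoid of volume one lies in at most one body for each of the $k$ pairs $i<j$, which proves Proposition~\ref{prp:QFH}.

\section{Concluding remarks}

Three questions remain. First, what is the exact exponent of $f_d(\eps)$? Theorem~\ref{thm:net} leaves the range from about $d/4$ to $d$. By Theorem~\ref{thm:abstract}(b), an upper bound below $d$ has to use more than the shatter function and the Helly property.

Second, Theorem~\ref{thm:pq} does not determine the order of the exponent when $q$ is close to $d(d+3)/2$, where our upper bound is cubic in $d$. Nor does it decide whether $H(p,q,d)$ is finite for $d^2/4<q<d(d+3)/2$. The family in Proposition~\ref{prp:QFH} does not settle this, since for large $n$ it fails the $(p,2)$ condition.

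Finally, our results do not narrow the gap for weak $\eps$-nets of points in $\R^d$. The linear lower bound above uses the quadratically many shape parameters of an ellipsoid, and it requires the volume to be preserved exactly or almost exactly. Is the exponent in Proposition~\ref{prp:volume} still linear in $d$ when the loss $\delta$ is fixed?

\end{document}
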